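# Finsler structure of Busemann G-spaces without differentiability, and its optimal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every locally semiconvex Busemann G-space is a $C^1$ manifold whose distance is induced by a continuous Finsler metric. This removes the differentiability hypothesis from a theorem of Fujioka and Gu and answers a question of theirs. A qualitative first-order convexity condition suffices, and this condition at a single point already makes the space a topological manifold. For locally semiconcave G-spaces we improve their $C^{1,1/2}$ atlas and $\frac12$-Hölder metric to a $C^{1,1}$ atlas and a Lipschitz metric. In both cases the regularity of the metric is optimal.

## 1. Introduction

A *G-space* is a complete, locally compact geodesic space in which shortest paths are locally and uniquely extendable [Bu]. Throughout, $X$ is a G-space with more than one point, $|xy|$ is the distance, and $d_p(x)=|px|$. A *Finsler metric* on a $C^1$ manifold is a function on the tangent bundle that is a norm on each fibre.

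Call a triple $(y,m,z)$ of distinct points *aligned* if $|ym|+|mz|=|yz|$. For such a triple put
$$\Delta f(y,m,z)=\frac{f(y)-f(m)}{|ym|}+\frac{f(z)-f(m)}{|zm|}.$$
Following [FG1], $X$ is *locally semiconvex* if each point has a neighbourhood $U$ and a constant $\lambda\ge0$ such that $d_p^2(\gamma(t))+\lambda t^2$ is convex for all $p\in U$ and all unit-speed shortest paths $\gamma$ in $U$. Equivalently, $\Delta d_p^2\ge-\lambda|yz|$ locally. It is *locally semiconcave* if $\Delta d_p^2\le\lambda|yz|$ locally. It is *locally differentiable* if, locally, all the functions $d_p^2\circ\gamma$ are differentiable. Since $d_p$ is $1$-Lipschitz, expanding the squares gives
$$2|pm|\,\Delta d_p\le\Delta d_p^2\le 2|pm|\,\Delta d_p+|yz|.\tag{1.1}$$

### Previous results

Fujioka and Gu [FG1, Theorems 1.1, 1.2, 1.5] proved the following.

1. A locally semiconcave G-space has a $C^{1,1/2}$ and DC atlas of distance charts, and a locally $\frac12$-Hölder Finsler metric.
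2. A locally semiconvex **and locally differentiable** G-space has a $C^1$ and DC atlas of distance charts, and a continuous Finsler metric.
3. A locally semiconvex G-space is a topological manifold.

Here a *distance chart* is a bi-Lipschitz chart of the form $(d_{p_1},\dots,d_{p_n})$. They asked whether the spaces in (3) carry a continuous Finsler metric, at least almost everywhere in some sense [FG1, Question 7.3].

Their theorems extend the Riemannian results of Berestovskii [Be2, Be3] and Otsu–Shioya [OS]. Earlier, Pogorelov obtained a Lipschitz Finsler metric assuming both semiconvexity and semiconcavity [Po1], and a continuous one assuming continuous differentiability of the distance [Po2]; I follow the account of these works in [FG1, §1.2]. For locally Busemann convex G-spaces, Andreev proved that they are topological manifolds with normed tangent cones [An1, An2].

More recently, Fujioka and Gu proved that G-spaces with convex small balls are topological manifolds [FG2]. See also [GC] for a manifold criterion for Busemann convex spaces, and [RS] for regularity under synthetic Ricci bounds. To my knowledge, (1) and (2) remain the best results on Finsler structures under these one-sided bounds.

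### New results

**Definition.** $X$ is *approximately convex at* $x$ if there is $R>0$ such that, for every $p$ with $0<|px|<R$,
$$\liminf_{p'\to p,\ \ y,z\to x}\Delta d_{p'}(y,m,z)\ge0,$$
the limit being over aligned triples. It is *approximately concave at* $x$ if the same holds with $\limsup\le 0$.

The terminology is adapted from [NLT]. By (1.1), locally semiconvex spaces are approximately convex everywhere, and locally semiconcave spaces are approximately concave everywhere. By the mean value theorem, both conditions hold if the derivative of $d_p$ along geodesics exists and is jointly continuous for $p$ near, but different from, the base point. No rate of convergence is required.

Let $SX$ be the space of unit-speed geodesics $\gamma:\mathbb R\to X$, with the topology of locally uniform convergence.

**Theorem A.** *Suppose that at each point $X$ is approximately convex or approximately concave. For example, $X$ may be any locally semiconvex G-space.*

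1. *$X$ has a $C^1$ atlas of bi-Lipschitz charts and a continuous Finsler metric $F$ that induces its distance.*
2. *Geodesics are $C^1$, and $\gamma\mapsto\dot\gamma(0)$ maps $SX$ continuously onto $\{F=1\}$. A function $f$ on an open set is $C^1$ if and only if $(f\circ\gamma)'(0)$ exists and depends continuously on $\gamma$. In particular, the $C^1$ structure is determined by the distance.*
3. *If $X$ is locally semiconvex, then every point $x$ lies in a distance chart that is a DC isomorphism and is strictly differentiable at $x$. If $X$ is also locally differentiable, these are $C^1$ charts.*

This answers Question 7.3 of [FG1], with no exceptional set. Part 3 recovers (2). By Whitney's theorem all these spaces are smoothable; this includes all locally Busemann convex G-spaces.

The $C^1$ charts cannot in general be distance charts. In a strictly convex normed plane whose unit circle has a dense set of corners, no $d_p$ is $C^1$ on any open set. Without differentiability I do not claim that the $C^1$ and DC structures have a common atlas.

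**Theorem B.** *Let $0<\alpha\le1$. Suppose each point has a neighbourhood $U$ such that for every $\rho>0$ there is $K$ with*
$$\Delta d_p(y,m,z)\le K|yz|^\alpha\qquad(p,y,m,z\in U,\ |pm|\ge\rho).\tag{1.2}$$
*Then the $C^1$ structure contains a $C^{1,\alpha}$ atlas of distance charts in which $F$ is locally $\alpha$-Hölder.*

*In particular, a locally semiconcave G-space has a $C^{1,1}$ and DC atlas in which $F$ is locally Lipschitz and the squared distance functions from nearby points are $C^{1,1}$.*

One step is the observation that a locally semiconcave G-space is automatically locally semiconvex. Once this is known, the Lipschitz conclusion overlaps with Pogorelov's two-sided theorem. We give a direct proof for all $\alpha$.

**Theorem C.** *If $X$ is approximately convex or approximately concave at one point, then $X$ is a topological manifold.*

**Theorem D (optimality).**

1. *There is a locally semiconcave G-space with a point at which $F$ is not differentiable in the base variable in any $C^1$ chart. For $\alpha<1$, the Hölder exponent of $F$ in Theorem B cannot be increased in any $C^1$ atlas.*
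2. *There is a CAT(0) G-space with a point at which $F$ is not Hölder continuous in any $C^1$ chart.*

Part 2 settles negatively the Hölder question raised in [FG1, Remark 1.4].

The proof of Theorem A has two main steps. Geodesic reflections and Baire's theorem show that, at any given point, a generic distance function is strictly differentiable (§3). This gives charts that are good at one point each. An iterated smoothing, convergent in the Lipschitz norm, turns them into $C^1$ charts (§4).

## 2. Derivatives along geodesics

We use the following standard facts [Bu, Chapter I]. The space $X$ is proper, and each nonconstant shortest path extends to a unique geodesic. For each compact $A\subset X$ there is $r>0$ such that every geodesic with $\gamma(0)\in A$ is shortest on $[-r,r]$, and each point of $A$ is joined to each point within distance $r$ by a unique shortest path.

By Arzelà–Ascoli, the map $SX\to X$, $\gamma\mapsto\gamma(0)$, is therefore proper. Denote its fibre by $S_x$. For nearby points $y\ne z$, let $\gamma_{yz}\in S_y$ be the geodesic with $\gamma_{yz}(|yz|)=z$. By uniqueness it depends continuously on $(y,z)$. If $y_k\neq z_k$ both tend to $x$, a subsequence of $\gamma_{y_kz_k}$ converges to an element of $S_x$.

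The *reflection* $\sigma_y(p)=\gamma_{yp}(-|yp|)$ is defined and continuous for nearby $y\ne p$. It is an involution that preserves the distance to $y$, and $(p,y,\sigma_yp)$ is aligned.

**Lemma 2.1.** *Approximate concavity at $x$ implies approximate convexity at $x$. Local semiconcavity implies local semiconvexity. Condition (1.2) implies the same bound for $|\Delta d_p|$ on a smaller neighbourhood.*

*Proof.* As in [FG1, Lemma 4.1], consider the opposite point $q=\sigma_mp$. The function $d_p+d_q$ attains its minimum at $m$, so
$$\Delta d_p(y,m,z)\ge-\Delta d_q(y,m,z).$$
Since $|qm|=|pm|$ and reflection is continuous, the first and third claims follow. For the second, (1.1) gives
$$\Delta d_p^2\ge2|pm|\Delta d_p\ge-2|qm|\Delta d_q\ge-\Delta d_q^2\ge-\lambda|yz|.$$
The case $p=m$ is trivial. ∎

So in Theorems A and C we may assume approximate convexity.

For a locally Lipschitz function $f$ on an open set, define
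$$Qf(\gamma,t)=\frac{f(\gamma(t))-f(\gamma(0))}{t},$$
$$\overline Df(\gamma)=\limsup_{\eta\to\gamma,\ t\to0}Qf(\eta,t),\qquad \underline Df(\gamma)=\liminf_{\eta\to\gamma,\ t\to0}Qf(\eta,t).$$
Here $\eta$ ranges over $SX$, with $\eta=\gamma$ allowed. The function $\overline Df$ is upper semicontinuous and $\underline Df$ is lower semicontinuous. Put
$$\operatorname{osc}_xf=\max_{S_x}\,(\overline Df-\underline Df),\qquad \operatorname{lip}_xf=\limsup_{y,z\to x}\frac{|f(y)-f(z)|}{|yz|}.$$
Both are seminorms in $f$ and upper semicontinuous in $x$, and $\operatorname{osc}_xf\le2\operatorname{lip}_xf$.

Call $f$ *strict at* $x$ if $\operatorname{osc}_xf=0$, and then write $Df=\overline Df=\underline Df$ on $S_x$. A vector-valued map is strict if its components are. If $f$ is strict at $x$, then
$$\frac{f(z_k)-f(y_k)}{|y_kz_k|}\to Df(\gamma)\quad\text{whenever } y_k,z_k\to x\text{ and }\gamma_{y_kz_k}\to\gamma.\tag{2.1}$$
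By compactness, $\operatorname{lip}_xf=\max_{S_x}|Df|$. Likewise, $f$ is bi-Lipschitz near $x$ if and only if $Df$ has no zero on $S_x$.

**Lemma 2.2.** *If an $\mathbb R^N$-valued map $f$ is strict at $x$, then $E_f=\{aDf(\gamma):a\ge0,\ \gamma\in S_x\}$ is a linear subspace.*

*Proof.* It suffices to show that $w=bDf(\eta)-aDf(\gamma)$ lies in $E_f$ for $a,b\ge0$. Assume $w\ne0$. Put $y_t=\gamma(at)$ and $z_t=\eta(bt)$. Then $(f(z_t)-f(y_t))/t\to w$ as $t\downarrow0$, so $y_t\ne z_t$ for small $t$. Along a sequence, $|y_tz_t|/t\to c\in[0,a+b]$ and $\gamma_{y_tz_t}\to\zeta\in S_x$. By (2.1), $w=cDf(\zeta)$. ∎

A *strict chart at* $x$ is a bi-Lipschitz homeomorphism from an open neighbourhood of $x$ onto an open subset of $\mathbb R^n$ that is strict at $x$. Recall that a function $H$ on a Euclidean domain is *strictly differentiable* at $a$ if $\operatorname{lip}_a(H-\ell)=0$ for some linear $\ell$. It is $C^1$ if and only if it is strictly differentiable at every point.

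**Lemma 2.3.** *Let $u$ be a strict chart at $x$. Then $E_u=\mathbb R^n$. A locally Lipschitz function $f$ is strict at $x$ if and only if $f\circ u^{-1}$ is strictly differentiable at $u(x)$. In that case its differential $\ell$ satisfies $Df=\ell\circ Du$ on $S_x$.*

*Proof.* Applying (2.1) to $x$ and $u^{-1}(u(x)+tv)$, with $t\downarrow0$, gives $v\in E_u$. Suppose $f$ is strict. Since $Du$ has no zero, the subspace $E_{(u,f)}$ projects isomorphically onto $\mathbb R^n$. It is thus the graph of a linear functional $\ell$. Then $D(f-\ell\circ u)=0$ on $S_x$, so $\operatorname{lip}_x(f-\ell\circ u)=0$. The converse follows from $\operatorname{osc}_x\le2\operatorname{lip}_x$. ∎

## 3. Generic distance functions are strict

In this section we assume only that $X$ is approximately convex at one fixed point $x$. Take $R$ as in the definition, and so small that the facts of §2 apply with $A=\bar B(x,R)$ and $r=4R$. Put $\Omega=B(x,R)\setminus\{x\}$ and $Q(p,\gamma,t)=Qd_p(\gamma,t)$.

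For $p\in\Omega$ and $\varepsilon>0$ there is $\delta>0$ such that
$$Q(p',\eta,s)\le Q(p',\eta,t)+\varepsilon\tag{3.1}$$
whenever $|pp'|<\delta$, $|x\,\eta(0)|<\delta$, and $s<t$ are nonzero numbers in $(-\delta,\delta)$.

To see this, write $[a,b]$ for the difference quotient of $d_{p'}\circ\eta$ between $a$ and $b$. Approximate convexity says that $[a,b]\le[b,c]+\varepsilon$ for $-\delta<a<b<c<\delta$. Since $[a,c]$ is a convex combination of $[a,b]$ and $[b,c]$, we also have $[a,b]\le[a,c]+\varepsilon$ and $[a,c]\le[b,c]+\varepsilon$. These three inequalities cover the three positions of $0$ relative to $s$ and $t$.

**Lemma 3.1.** *For $p\in\Omega$ and $\gamma\in S_x$, the limits $D^\pm(p,\gamma)=\lim_{t\to0\pm}Q(p,\gamma,t)$ exist, and*
$$D^+(p,\gamma)=\overline Dd_p(\gamma),\qquad D^-(p,\gamma)=\underline Dd_p(\gamma).$$
*On $\Omega\times S_x$, the function $D^+$ is upper semicontinuous and $D^-$ is lower semicontinuous.*

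*Proof.* By (3.1), $\limsup_{s\downarrow0}Q(p,\gamma,s)\le\liminf_{t\downarrow0}Q(p,\gamma,t)+\varepsilon$ for every $\varepsilon$. So $D^+$ exists. For fixed $t\in(0,\delta)$, (3.1) gives $\overline Dd_p(\gamma)\le Q(p,\gamma,t)+\varepsilon$. Hence $\overline Dd_p(\gamma)\le D^+(p,\gamma)$, and the reverse inequality is trivial.

Letting $s\downarrow0$ in (3.1) gives
$$D^+(p',\eta)\le Q(p',\eta,t)+\varepsilon\qquad(p'\in\Omega,\ |pp'|<\delta,\ \eta\in S_x,\ 0<t<\delta).\tag{3.2}$$
Since $Q(\cdot,\cdot,t)$ is continuous, $D^+$ is upper semicontinuous. The claims for $D^-$ follow by passing to $\bar\gamma(t)=\gamma(-t)$, for which $D^-(p,\gamma)=-D^+(p,\bar\gamma)$. ∎

The *jump* $J=D^+-D^-$ is thus nonnegative and upper semicontinuous. The function $d_p$ is strict at $x$ exactly when $J(p,\cdot)\equiv0$. The next lemma is the key use of unique extension of geodesics.

**Lemma 3.2.** *For each $\gamma\in S_x$, the set $P(\gamma)=\{p\in\Omega:J(p,\gamma)=0\}$ is a dense $G_\delta$ subset of $\Omega$.*

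*Proof.* Fix $q\in\Omega$. Put $p=\sigma_xq$ and $q_t=\sigma_{\gamma(t)}p$ for small $t>0$. By continuity of reflection, $q_t\to q$ as $t\downarrow0$. We have
$$|p\,\gamma(t)|+|q_t\,\gamma(t)|=|pq_t|\le|px|+|q_tx|,$$
that is, $Q(q_t,\gamma,t)\le-Q(p,\gamma,t)$. Using (3.2) at the point $q$ and the lower semicontinuity of $D^-$, we obtain
$$D^-(q,\gamma)\le\liminf_{t\downarrow0}D^-(q_t,\gamma)\le\limsup_{t\downarrow0}D^+(q_t,\gamma)\le-D^+(p,\gamma).\tag{3.3}$$
In particular $D^-(q,\gamma)+D^+(p,\gamma)\le0$.

This inequality holds for every pair of opposite points and every geodesic in $S_x$. Exchanging $p$ and $q$ and reversing $\gamma$ gives $-D^+(p,\gamma)-D^-(q,\gamma)\le0$. So the two ends of (3.3) are equal, and $J(q_t,\gamma)\to0$.

Since $q$ was arbitrary, each open set $\{J(\cdot,\gamma)<1/k\}$ is dense in $\Omega$. Baire's theorem finishes the proof. ∎

The following is a version of Berestovskii's embedding argument [Be1]; compare [LN, Proposition 5.3] and [FG1, §6].

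**Lemma 3.3.** *Let $P\subset\Omega$ be dense. Then $\sup_{p\in P}D^-(p,\gamma)=1$ for every $\gamma\in S_x$. Moreover, there are $p_1,\dots,p_N\in P$ such that, for all $y,z$ near $x$,*
$$|yz|\le2\max_i|d_{p_i}(y)-d_{p_i}(z)|.\tag{3.4}$$

*Proof.* The first claim follows from $D^-(\gamma(-R/2),\gamma)=1$ and lower semicontinuity. Hence the open sets $\{\gamma:D^-(p,\gamma)>1/2\}$, for $p\in P$, cover $S_x$. Choose a finite subcover, given by $p_1,\dots,p_N$.

Suppose (3.4) fails for $y_k,z_k\to x$. A limit point $\gamma$ of $\gamma_{y_kz_k}$ then satisfies $\underline Dd_{p_i}(\gamma)\le1/2$ for all $i$. By Lemma 3.1 this is a contradiction. ∎

**Proposition 3.4.** *The set $P_x=\{p\in\Omega:d_p\text{ is strict at }x\}$ is a dense $G_\delta$ subset of $\Omega$.*

*Proof.* We first show that $D^\pm(p,\cdot)$ is continuous on $S_x$ for every $p\in\Omega$. Fix $\gamma\in S_x$ and apply Lemma 3.3 to $P=P(\gamma)$. For $\eta\in S_x$ and small $t\ne0$,
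$$|Q(p,\gamma,t)-Q(p,\eta,t)|\le\frac{|\gamma(t)\,\eta(t)|}{|t|}\le2\max_i|Q(p_i,\gamma,t)-Q(p_i,\eta,t)|.$$
Therefore
$$|D^\pm(p,\gamma)-D^\pm(p,\eta)|\le2\max_i|D^\pm(p_i,\gamma)-D^\pm(p_i,\eta)|.$$
We have $D^-(p_i,\gamma)=D^+(p_i,\gamma)$. Together with semicontinuity and $D^-\le D^+$, this shows that the right side tends to $0$ as $\eta\to\gamma$.

Thus $J(p,\cdot)$ is continuous. If $\{\gamma_k\}$ is a countable dense subset of $S_x$, then $P_x=\bigcap_kP(\gamma_k)$. Lemma 3.2 and Baire's theorem apply. ∎

**Proposition 3.5.** *There are $p_1,\dots,p_n\in P_x$ such that $u=(d_{p_1},\dots,d_{p_n})$ restricts to a strict chart at $x$.*

*Proof.* Lemma 3.3 with $P=P_x$ gives a map $f=(d_{p_i})_{i\le N}$ that is strict at $x$ and bi-Lipschitz near $x$. Let $n=\dim E_f$. Some coordinate projection $\mathbb R^N\to\mathbb R^n$ is an isomorphism on $E_f$; let $u$ be its composition with $f$. Then $E_u=\mathbb R^n$ and $Du$ has no zero. So $|u(y)-u(z)|\ge c|yz|$ on an open neighbourhood $V$ of $x$, for some $c>0$. It remains to make $u(V)$ open.

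We claim that, after shrinking $V$, for every $y\in V$ and every unit vector $w\in\mathbb R^n$ there is $\eta\in S_y$ with $\underline D\langle w,u\rangle(\eta)>0$. Otherwise there are counterexamples $y_k\to x$, $w_k\to w$. Choose $\gamma\in S_x$ with $\langle w,Du(\gamma)\rangle>0$, and put $\eta_k=\gamma_{y_k\gamma(R/2)}$. Then $\eta_k\to\gamma$, and the Lipschitz constant of $\langle w_k-w,u\rangle$ tends to $0$. By lower semicontinuity,
$$\liminf_k\underline D\langle w_k,u\rangle(\eta_k)\ge\langle w,Du(\gamma)\rangle>0,$$
a contradiction.

Let $a\in\mathbb R^n$. Taking $w$ in the direction $a-u(y)$, the claim shows that $|u-a|$ has no local minimum at a point $y\in V$ with $u(y)\ne a$. Now suppose $\bar B(z,s)\subset V$ and $|a-u(z)|<cs/2$. The minimum of $|u-a|$ over $\bar B(z,s)$ is attained in $B(z,s)$, so it is zero. Hence $u(V)$ is open. ∎

**Proof of Theorem C.** Proposition 3.5 gives a point with a Euclidean neighbourhood. The homeomorphism group of every G-space acts transitively [Th, Theorem 2.5; BHR, Corollary 3.12]. ∎

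**Proposition 3.6.** *Let $u$ be any strict chart at $x$. For $p\in P_x$, let $\ell_p$ be the differential of $d_p\circ u^{-1}$ at $u(x)$. Then $\|v\|_x=\sup_{p\in P_x}\ell_p(v)$ is a norm with unit sphere $Du(S_x)$, and*
$$\lim_{y,z\to x,\ y\ne z}\frac{\|u(z)-u(y)\|_x}{|yz|}=1.\tag{3.5}$$

*Proof.* By Lemmas 2.3 and 3.3, every $\gamma\in S_x$ satisfies
$$\sup_p\ell_p(Du(\gamma))=\sup_p|\ell_p(Du(\gamma))|=1.$$
Since $E_u=\mathbb R^n$, it follows that $\|\cdot\|_x=\sup_p|\ell_p|$ is a norm with the stated unit sphere. Formula (3.5) follows from (2.1) and compactness. ∎

## 4. The $C^1$ structure and the Finsler metric

Now let $X$ be approximately convex everywhere. Every point has a strict chart. Since $X$ is connected, all these charts have the same dimension $n$.

**Lemma 4.1.** *Let $u$ be a strict chart at $x$, and let $f$ be Lipschitz near $x$. There is a linear functional $\ell$ with*
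$$\operatorname{lip}_x(f-\ell\circ u)\le n\operatorname{osc}_xf.$$

*Proof.* By Auerbach's lemma, after an affine change of $u$ we may assume that $u(x)=0$, $\|e_j\|_x=1$, and $|v_j|\le\|v\|_x$ for all $j$ and $v$. Put $H=f\circ u^{-1}$. Choose $s_k\downarrow0$ such that all the limits
$$c_j=\lim_k\frac{H(s_ke_j)-H(0)}{s_k}$$
exist. If $\gamma\in S_x$ and $Du(\gamma)=e_j$, then $u(\gamma(s))=se_j+o(s)$, so $Qf(\gamma,s_k)\to c_j$. Thus $c_j\in[\underline Df(\gamma),\overline Df(\gamma)]$ for *every* such $\gamma$.

Let $a_k\to0$ and $t_k\downarrow0$, and put $y_k=u^{-1}(a_k)$, $z_k=u^{-1}(a_k+t_ke_j)$. By (3.5), $|y_kz_k|/t_k\to1$. By (2.1), every limit point $\gamma$ of $\gamma_{y_kz_k}$ has $Du(\gamma)=e_j$. Hence every limit point of $(H(a_k+t_ke_j)-H(a_k))/t_k$ is within $\operatorname{osc}_xf$ of $c_j$.

Set $\ell(v)=\sum c_jv_j$ and take $\theta>\operatorname{osc}_xf$. Changing one coordinate at a time, we obtain on a small cube about $0$
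$$|(H-\ell)(a)-(H-\ell)(b)|\le\theta\sum_j|a_j-b_j|\le n\theta\|a-b\|_x.$$
Now apply (3.5). ∎

**Lemma 4.2.** *Let $f$ be locally Lipschitz on an open set $U$, with $\operatorname{osc}_yf\le\varepsilon$ for all $y\in U$, where $\varepsilon>0$. There is a locally Lipschitz function $g$ on $U$ such that, at every $y\in U$,*
$$|g(y)-f(y)|\le\varepsilon,\qquad\operatorname{lip}_y(g-f)\le11n\varepsilon,\qquad\operatorname{osc}_yg\le\varepsilon/2.$$

*Proof.* **Local step.** Fix $x\in U$, a strict chart $u$ at $x$, and $\ell$ from Lemma 4.1. Shrink the domain $V\subset U$ of $u$ so that $u$ is $2$-bi-Lipschitz for $\|\cdot\|_x$ and $h=f-\ell\circ u$ is $2n\varepsilon$-Lipschitz on $V$. Then $H=h\circ u^{-1}$ is $4n\varepsilon$-Lipschitz for $\|\cdot\|_x$.

Let $\Lambda$ be the closed ball of radius $4n\varepsilon$ about $\ell$ in the dual norm. Each component of $u$ satisfies $\operatorname{osc}_yu_j\to0$ as $y\to x$. So there is an open set $W\ni x$, with compact closure in $V$, such that
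$$\operatorname{osc}_y(\beta\circ u)\le\varepsilon/4\qquad(y\in W,\ \beta\in\Lambda).$$

For small $\delta$, the standard mollification $H_\delta$ is smooth on $u(W)$ and $4n\varepsilon$-Lipschitz for $\|\cdot\|_x$. Put $f_\delta=(\ell+H_\delta)\circ u$. Then $f_\delta\to f$ uniformly on $W$, and for $y\in W$,
$$\operatorname{lip}_y(f_\delta-f)\le8n\varepsilon+2n\varepsilon,\qquad\operatorname{osc}_yf_\delta\le\varepsilon/4.\tag{4.1}$$
The second bound holds because $\operatorname{lip}_y(f_\delta-\beta\circ u)=0$ for $\beta=\ell+H_\delta'(u(y))\in\Lambda$.

**Gluing.** Take a locally finite partition of unity $(\rho_i)_{i\ge1}$ on $U$, with each $\rho_i$ Lipschitz and compactly supported in a set $W_i$ as above. Choose $f_i$ on $W_i$ satisfying (4.1) and
$$(1+\operatorname{Lip}\rho_i)\sup_{W_i}|f_i-f|\le2^{-i}\varepsilon/8.$$
Put $g=\sum\rho_if_i$. Then $|g-f|\le\varepsilon$.

Fix $y\in U$ and sum only over the finitely many $i$ with $y\in\operatorname{supp}\rho_i$. Near $y$,
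$$g=\sum_i\rho_i(y)f_i+e,\qquad e=\sum_i(\rho_i-\rho_i(y))(f_i-f).$$
By the product rule, $\operatorname{lip}_ye\le\sum_i\operatorname{Lip}\rho_i\cdot|f_i(y)-f(y)|\le\varepsilon/8$. The first sum is a convex combination with constant coefficients. So (4.1) gives $\operatorname{lip}_y(g-f)\le10n\varepsilon+\varepsilon/8$ and $\operatorname{osc}_yg\le\varepsilon/4+\varepsilon/4$. ∎

**Proposition 4.3.** *Under the hypotheses of Lemma 4.2, there is a function $g$ that is strict at every point of $U$ and satisfies $\operatorname{lip}_y(g-f)\le22n\varepsilon$ on $U$.*

*Proof.* Iterate Lemma 4.2 from $f_0=f$. We get functions $f_k$ with
$$\operatorname{osc}_yf_k\le2^{-k}\varepsilon,\qquad|f_{k+1}-f_k|\le2^{-k}\varepsilon,\qquad\operatorname{lip}_y(f_{k+1}-f_k)\le11n\,2^{-k}\varepsilon.$$
They converge uniformly to a function $g$.

A function with $\operatorname{lip}\le L$ on $B(y,2s)$ is $L$-Lipschitz on $B(y,s)$, as one sees along shortest paths. So the Lipschitz bounds can be summed, and $\operatorname{lip}_y(g-f_k)\le22n\,2^{-k}\varepsilon$. It follows that $\operatorname{osc}_yg\le(1+44n)2^{-k}\varepsilon$ for every $k$. ∎

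**Proof of Theorem A, parts 1 and 2.**

*Charts.* Let $u$ be an $L$-bi-Lipschitz strict chart at $x$. Choose $\varepsilon>0$ with $22n^{3/2}\varepsilon L\le1/2$. Near $x$ we have $\operatorname{osc}_yu_j\le\varepsilon$ for all $j$. Apply Proposition 4.3 to each component. This gives a map $w$ on a small ball $B$ about $x$ that is strict at every point, with $w-u$ being $1/(2L)$-Lipschitz.

On the open set $u(B)$, the map $w\circ u^{-1}$ is the identity plus a $\frac12$-Lipschitz map. It is therefore an open bi-Lipschitz embedding. So $w$ is a strict chart at every point of its domain.

Take all charts with this last property as the atlas. By Lemma 2.3, a function is $C^1$ in such a chart if and only if it is strict at every point. In particular, the transition maps are $C^1$.

*Geodesics.* If $f$ is strict at every point of an open set, then $(f\circ\gamma)'(0)=\overline Df(\gamma)=\underline Df(\gamma)$ is both upper and lower semicontinuous in $\gamma$. Conversely, suppose $(f\circ\gamma)'(0)$ exists and is continuous in $\gamma$. The mean value theorem along geodesics then shows that $f$ is locally Lipschitz and strict at every point. This is the stated description of $C^1$ functions. Applied to the coordinates, it shows that geodesics are $C^1$ and that $\gamma\mapsto\dot\gamma(0)$ is continuous.

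*The metric.* In a chart $w$ of the atlas, set $F(y,v)=\|v\|_y$, using Proposition 3.6. Its unit sphere at $y$ is $\{\dot\gamma(0):\gamma\in S_y\}$, so $F$ does not depend on the chart.

Given $y$ and $\theta>1$, (3.5) shows that $w$ is $\theta$-bi-Lipschitz for $\|\cdot\|_y$ on an open neighbourhood of $y$. Applying (3.5) at any $z$ in this neighbourhood gives
$$\theta^{-1}\|\cdot\|_y\le\|\cdot\|_z\le\theta\|\cdot\|_y.$$
Hence $F$ is continuous.

By (3.5), a $C^1$ curve $c$ has metric speed $F(\dot c(t))$ at every $t$. So its length is $\int F(\dot c)\,dt$ [BBI, Theorem 2.7.6]. Since shortest paths are $C^1$, the metric $F$ induces the distance of $X$. ∎

## 5. DC charts

A locally Lipschitz function $h$ is *semiconvex* if locally there is $\lambda$ such that $h(\gamma(t))+\lambda t^2$ is convex along all shortest paths. By continuity, it suffices to check the corresponding midpoint inequality. A function is *DC* if it is locally a difference of semiconvex functions. A bi-Lipschitz chart $u$ is a *DC isomorphism* if, on every open subset of its domain, $h$ is DC exactly when $h\circ u^{-1}$ is DC.

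The argument below uses Perelman's device of adding a monotone auxiliary function [Pe]; see also [LN, §14].

**Proof of Theorem A, part 3.** Let $X$ be locally semiconvex and fix $x$. For small $R$, (1.1) shows that each $d_p$ with $p\in\Omega$ is semiconvex near $x$. Let $u$ be the distance chart of Proposition 3.5. By Lemma 2.3 it is strictly differentiable at $x$ in the $C^1$ atlas.

By Proposition 3.6, the functionals $\ell_p$, $p\in P_x$, lie in no closed half-space bounded by a hyperplane through the origin. So the convex cone they generate is the whole dual space. Hence there is a finite nonnegative combination $g$ of the functions $d_p$, $p\in P_x$, such that $G=g\circ u^{-1}$ has strict differential $v\mapsto-\sum_jv_j$ at $u(x)$. Shrink the chart so that $g$ and all $u_j$ are semiconvex on it, and
$$G(a+te_j)-G(a)\le-t/2\qquad(t>0)\tag{5.1}$$
whenever both points lie in its image.

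Work near an arbitrary point of the chart. For nearby $a,b$, let $m$ be the midpoint of $u^{-1}(a)$ and $u^{-1}(b)$. Put $c=(a+b)/2$ and $s=|a-b|^2$. Semiconvexity of the $u_j$ gives the coordinatewise inequality
$$u(m)\le c^*:=c+Cs\,(1,\dots,1).$$

Suppose $h$ is semiconvex and $H=h\circ u^{-1}$ is nonincreasing in each coordinate. Since $H$ is locally Lipschitz,
$$H(c)-C's\le H(c^*)\le h(m)\le\tfrac12\big(H(a)+H(b)\big)+C''s.$$
So $H$ is semiconvex. For an arbitrary semiconvex $h$, (5.1) shows that this applies locally to both $Lg$ and $h+Lg$ when $L$ is large. Hence $h\circ u^{-1}$ is DC.

Conversely, a Euclidean DC function is locally a difference of two convex functions that are nondecreasing in each coordinate: add a large multiple of $\sum a_j$ to both terms. For such a convex function $H$,
$$H(u(m))\le H(c^*)\le\tfrac12\big(H(a)+H(b)\big)+C's.$$
So $H\circ u$ is semiconvex. Thus $u$ is a DC isomorphism.

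Finally, in a locally semiconvex space $R$ can be chosen locally independent of $x$. If $X$ is also locally differentiable, then all jumps $J$ vanish for small $R$. By Lemma 3.1, $d_p$ is strict at every nearby point other than $p$. So $u$, on a small enough domain, belongs to the $C^1$ atlas, and each $d_p^2$ is $C^1$ near $p$. ∎

## 6. Proof of Theorem B

By Lemma 2.1, locally $|\Delta d_p|\le K|yz|^\alpha$ for $|pm|\ge\rho$. So Theorem A applies, with $R$ locally independent of the point. Moreover,
$$J(p,\gamma)=\lim_{t\downarrow0}\Delta d_p(\gamma(-t),\gamma(0),\gamma(t))=0.$$
Hence $d_p$ is $C^1$ at nearby points other than $p$. The distance charts of Proposition 3.5, on small enough domains, therefore belong to the $C^1$ atlas.

For any function $f$ we have $\Delta f(\gamma(-s),\gamma(0),\gamma(t))=Qf(\gamma,t)-Qf(\gamma,-s)$. Letting $s\downarrow0$ shows that $f=d_p$ satisfies
$$\big|f(z)-f(y)-|yz|\,Df(\gamma_{yz})\big|\le K|yz|^{1+\alpha}\tag{6.1}$$
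for nearby $y,z$ with $|py|\ge\rho$.

Let $u$ be one of our distance charts, so that its components satisfy (6.1) locally. Let $f$ be any $C^1$ function satisfying (6.1) near a point of the chart. Put $H=f\circ u^{-1}$, $a=u(y)$ and $b=u(z)$. Since $Df(\gamma_{yz})=H'(a)Du(\gamma_{yz})$, the estimates (6.1) for $f$ and $u$ give
$$|H(b)-H(a)-H'(a)(b-a)|\le C|b-a|^{1+\alpha}.$$
Apply this to the pairs $(a,b)$, $(a,b+v)$ and $(b,b+v)$, where $|v|=|b-a|$. We get $|(H'(a)-H'(b))v|\le C'|b-a|^{1+\alpha}$, and hence
$$|H'(a)-H'(b)|\le C'|a-b|^\alpha.\tag{6.2}$$
The constant and the neighbourhood depend only on $u$, $K$, the Lipschitz constant of $f$, and the set on which (6.1) holds. Taking for $f$ the components of another distance chart shows that the atlas is $C^{1,\alpha}$.

Fix $x$ in the chart and a small $r>0$, and put $A=\{p:r\le|px|\le3r\}$. For $y$ near $x$,
$$F(y,v)=\max_{p\in A}\,(d_p\circ u^{-1})'(u(y))\,v.\tag{6.3}$$
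Indeed, by homogeneity we may take $v=\dot\gamma(0)$ with $\gamma\in S_y$. Every term on the right is then at most $1$, with equality for $p=\gamma(-2r)$.

Estimate (6.2) holds uniformly for $f=d_p$, $p\in A$. So (6.3) gives
$$|F(y,v)-F(z,v)|\le C'|u(y)-u(z)|^\alpha\,|v|.$$
Since $F$ is also locally uniformly Lipschitz in $v$, it is locally $\alpha$-Hölder.

Now let $X$ be locally semiconcave. By (1.1), condition (1.2) holds with $\alpha=1$. By Lemma 2.1 and Theorem A(3), the charts can be taken to be DC isomorphisms. Lemma 2.1 also gives $|\Delta d_p^2|\le\lambda|yz|$ locally, with no restriction on $|pm|$. So the $C^1$ function $d_p^2$ satisfies (6.1), also at $p$. By (6.2) it is $C^{1,1}$. ∎

## 7. Proof of Theorem D

### Part 1

We use Busemann's integral-geometric construction of projective metrics. Fix $0<\alpha\le1$. Let $e_\theta=(\cos\theta,\sin\theta)$, and let $\Phi$ be a primitive of $1+|s|^\alpha$. On $\mathbb R^2$ put
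$$d(p,x)=\int_0^{2\pi}|\Phi(x\cdot e_\theta)-\Phi(p\cdot e_\theta)|\,d\theta.$$
This metric is at least $4|x-p|$ and is locally bi-Lipschitz to the Euclidean one. Since $\Phi$ is strictly increasing, its aligned triples are exactly the Euclidean ones. So it defines a G-space whose geodesics are straight lines. They have unit speed for
$$F(x,v)=4|v|+k(x,v),\qquad k(x,v)=\int_0^{2\pi}|x\cdot e_\theta|^\alpha\,|v\cdot e_\theta|\,d\theta.$$
In particular, they are locally uniformly $C^{1,\alpha}$ curves. For $x\ne p$,
$$\nabla d_p(x)=\int_0^{2\pi}\operatorname{sgn}\big((x-p)\cdot e_\theta\big)\,\Phi'(x\cdot e_\theta)\,e_\theta\,d\theta.$$
On bounded sets this gives
$$|\nabla d_p(x)-\nabla d_p(x')|\le C\Big(|x-x'|^\alpha+\frac{|x-x'|}{|x-p|}\Big).$$
Thus (1.2) holds. For $\alpha=1$, the gradients $\nabla d_p^2=2d_p\nabla d_p$ are locally uniformly Lipschitz, so the space is locally semiconcave. By Theorem A(2), its $C^1$ structure is the standard one and $F$ is its Finsler metric.

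Let $\phi$ be the inverse of any $C^1$ chart about $0$. After an affine change, $\phi(0)=0$ and $\phi'(0)=I$. Put $A_y=\phi'(y)$. In this chart the metric is
$$\hat F(y,v)=F(\phi(y),A_yv)=4|A_yv|+k(y,v)+o(|y|^\alpha).$$
Suppose that for every $v$ the function $\hat F(\cdot,v)$ is differentiable at $0$ (if $\alpha=1$), or Hölder at $0$ with exponent greater than $\alpha$ (if $\alpha<1$). In either case,
$$\hat F(y,v)-\hat F(0,v)=O(|y|^\alpha),\qquad\hat F(y,v)+\hat F(-y,v)-2\hat F(0,v)=o(|y|^\alpha).$$

The first relation and polarization give $B_y:=A_y^TA_y-I=O(|y|^\alpha)$. So $|A_yv|=1+\frac12B_yv\cdot v+o(|y|^\alpha)$ for unit vectors $v$. Take $y=te_0$, and choose a sequence $t\downarrow0$ along which $t^{-\alpha}(B_y+B_{-y})$ converges to some $B$. The second relation then gives $k(e_0,v)=-Bv\cdot v$ for all unit $v$.

Hence $\kappa(\psi)=k(e_0,e_\psi)$ is smooth. But $\kappa$ is the convolution of $|\cos|^\alpha$ with $|\cos|$ on the circle, and $|\cos|''+|\cos|=2\delta_{\pi/2}+2\delta_{-\pi/2}$. Therefore $\kappa''+\kappa=4|\sin\psi|^\alpha$, which is not smooth. This contradiction proves part 1. ∎

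### Part 2

Let $\mu$ be a bounded, continuous, nondecreasing function on $[0,\infty)$ that is smooth on $(0,\infty)$, with $\mu(0)=0$ and $\mu(r)=1/\log(1/r)$ for small $r>0$. Give the plane the metric
$$dr^2+f(r)^2d\theta^2,\qquad f(r)=r+\int_0^r\mu(s)\,ds.$$

Let $\chi$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Replacing $\mu(r)$ by $\chi(r/\delta)\mu(r)$ gives smooth complete metrics of curvature $-f_\delta''/f_\delta\le0$. Moreover $f_\delta/f\to1$ uniformly as $\delta\to0$. So our space is a limit of CAT(0) planes, and is CAT(0).

The metric is smooth away from the origin, and shortest paths from the origin are radial. Since $f(r)/r\to1$, angles at the origin are the Euclidean ones. Thus two radial segments form a shortest path exactly when they are opposite. Geodesics therefore extend uniquely, and the space is a G-space.

The tangent cone at the origin is Euclidean, so by (3.5) the norm $F(0,\cdot)$ is Euclidean. Suppose $F$ were $\beta$-Hölder at the origin in some $C^1$ chart, with $\beta>0$. That chart would be $(1+O(r^\beta))$-bi-Lipschitz from $B(0,r)$ into this Euclidean plane. The ball would then have area $\pi r^2(1+O(r^\beta))$. But its area is
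$$2\pi\int_0^rf(s)\,ds=\pi r^2+2\pi\int_0^r(r-s)\mu(s)\,ds\ge\pi r^2\Big(1+\frac{\mu(r/2)}4\Big),$$
and $\mu(r/2)/r^\beta\to\infty$ as $r\to0$. This contradiction proves part 2. ∎
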